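\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}
\title{Bochner type theorems: a universal constant\\ and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact K\"ahler manifold with a nonzero Chern number, $\Ric\le5$ and $\diam\le1$ has finite isometry group, in every dimension and with no lower curvature bound. In the Riemannian version of this theorem, due to Chen and Han, we lower the required $L^p$ bound on the curvature tensor from $p>n/2$ to $p>(n-1)/2$, and we show that this range is optimal.
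\end{abstract}

\section{Introduction}

By Bochner's theorem \cite{Boc}, a compact manifold of negative Ricci curvature has only finitely many isometries. Chen and Han \cite[Theorem 1.1]{CH} reached the same conclusion for a compact K\"ahler manifold with nonzero holomorphic Euler number, assuming
$$-\lambda_1\le\Ric(g)\le\epsilon(n,\lambda_1),\qquad \diam(g)\le1 .$$
Here $\epsilon$ is a small constant depending on the dimension and on $\lambda_1$. We show that the lower bound can be dropped and that $\epsilon$ can be taken to be an absolute constant. All manifolds are connected, and have no boundary unless one is indicated.

\begin{thm}\label{kahler}
Let $(M,g)$ be a compact K\"ahler manifold of any dimension with
$$\Ric(g)\le5,\qquad\diam(g)\le1 .$$
Then every nonzero Killing field is nowhere vanishing. In particular, the isometry group is finite if $b_1(M)=0$ or if some Chern number of $M$, for instance the holomorphic Euler number, is nonzero.
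\end{thm}

For Riemannian $n$-manifolds with nonzero Euler number, signature or elliptic genera, \cite[Theorems 1.2 and 1.3]{CH} require in addition an $L^p$ bound on the curvature tensor $\Rm$ with $p>n/2$. This is the usual range of Moser iteration, but it is not the right range for the problem. Write $V(g)$ for the volume.

\begin{thm}\label{riem}
Given $n\ge3$, $p>\frac{n-1}2$ and $\lambda_1,\lambda_2>0$, there is $\epsilon=\epsilon(n,p,\lambda_1,\lambda_2)>0$ with the following property. If a compact Riemannian $n$-manifold satisfies
$$-\lambda_1\le\Ric(g)\le\epsilon,\qquad\diam(g)\le1,\qquad\frac1{V(g)}\int_M|\Rm|^p\,dV\le\lambda_2,$$
then every nonzero Killing field is nowhere vanishing. In particular, the isometry group is finite if the Euler number is nonzero, or if $M$ is oriented and has a nonzero Pontryagin number.
\end{thm}

On a compact Riemann surface with curvature at most $1$, a nonzero Killing field with a zero forces $\diam\ge\pi$, because it has two zeros and they are conjugate along a minimal geodesic. This suggests that Theorem \ref{kahler} might hold with any constant below $\pi^2$. That is false in every higher dimension.

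\begin{thm}\label{kex}
Let $n\ge2$ and $D>D_0:=2\sqrt6\arcsin(1/\sqrt3)=3.015\ldots$. There is a compact K\"ahler manifold of complex dimension $n$ with nonzero holomorphic Euler number, infinite isometry group, $\Ric\le1$ and $\diam\le D$.
\end{thm}

\begin{Remark}
So in each complex dimension $n\ge2$ the best constant in Theorem \ref{kahler} lies between $5$ and $D_0^2<9.1$. We do not determine its exact value.
\end{Remark}

In Theorem \ref{riem} the range of $p$ cannot be enlarged. Unlike in the K\"ahler case, the lower Ricci bound cannot be dropped either.

\begin{thm}\label{rex}
Let $n\ge4$. In each case below there are compact $n$-manifolds $(M_i,g_i)$, carrying nontrivial isometric circle actions with fixed points, such that
$$\Ric(g_i)\le\frac1i,\qquad\diam(g_i)\le1,\qquad\sup_i\frac1{V(g_i)}\int_{M_i}|\Rm|^p\,dV_i<\infty .$$
\begin{enumerate}
\item[(a)] $p=\frac{n-1}2$, $\Ric(g_i)\ge-\frac1i$, and $M_i$ is a fixed manifold with Euler number $1+(-1)^n$.
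\item[(b)] $0<p<\frac{n-1}2$, $\Ric(g_i)$ is uniformly bounded below, and $M_i$ is $\CP^{n/2}$ (for even $n$) or $\HP^2$ (for $n=8$).
\item[(c)] $p>0$ is arbitrary, and each $M_i$ has Euler number $1+(-1)^n$.
\end{enumerate}
\end{thm}

\begin{Remark}
The manifolds $\CP^{2k}$ and $\HP^2$ have signature $1$, and $\HP^2$ is spin. Hence the threshold $\frac{n-1}2$ is sharp for the Euler number in all even dimensions $n\ge4$, for the signature in all dimensions $4k$, and for elliptic genera in dimension $8$. In particular the integral curvature bounds in \cite{CH} cannot simply be omitted.
\end{Remark}

We mention the work closest to ours. Killing fields under almost nonpositive Ricci curvature were studied by Le Couturier and Robert \cite{LR}, through a Harnack inequality, and by Katsuda and Nakamura \cite{KN}. Recently Huang, Tan and Wang \cite{HTW} extended the method of \cite{LR} to conformal Killing fields. They obtain the conclusion of Theorem \ref{riem} with an explicit $\epsilon$, assuming an $L^p$ curvature bound with $p>n$. As in their paper, we pass from nonvanishing to characteristic numbers by Bott's theorem \cite{Bott}. We know of no earlier result that allows $p\le n/2$, or that dispenses with all lower curvature bounds in the K\"ahler case. The manifolds in Theorem \ref{rex}(a) come from Anderson's Schwarzschild surgery \cite{An}.

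The proof of Theorem \ref{kahler} has two steps, carried out in Section 2. A Killing field with a zero has a potential $f$. First, the upper Ricci bound makes $\Delta f+2f$ monotone along gradient lines (after scaling), which bounds $\Delta f$. Second, Bochner's formula for a Killing field contains the Ricci tensor with the sign opposite to the usual one. So a gradient estimate in the style of Zhong and Yang \cite{ZY} works under an \emph{upper} Ricci bound.

For Theorem \ref{riem}, we show in Section 3 that balls around a zero of a Killing field $X$ grow as in dimension $n-1$, at all scales where $|X|$ is close to its maximum on average. In Section 4 a heat kernel argument uses only these scales, and this is why $n/2$ becomes $(n-1)/2$. The examples are built in Section 5.

\section{Killing potentials and a gradient estimate}

We take $\Delta=\operatorname{tr}\nabla^2$. A Killing field $X$ satisfies $\Delta X=-\Ric(X)$, hence
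\begin{equation}\label{boch}
\tfrac12\Delta|X|^2=|\nabla X|^2-\Ric(X,X).
\end{equation}

In this section $(M,g,J)$ is compact K\"ahler with $\Ric\le1$, and $X$ is a nonzero Killing field with a zero. Then $X$ is holomorphic, and by Frankel \cite{Fr} we have $X=J\nabla f$ for a Morse--Bott function $f$. The Hessian $\nabla^2f$ commutes with $J$, so its eigenvalues have even multiplicity. Rescaling $X$ and adding a constant to $f$, we assume $f(M)=[0,1]$. Replacing $X$ by $-X$ replaces $f$ by $1-f$.

\begin{lem}\label{lap}
$\Delta f\le2(1-f)$.
\end{lem}

\begin{proof}
Since $\Delta\nabla f=-\Ric(\nabla f)$ and $\Delta\nabla f=\nabla\Delta f+\Ric(\nabla f)$, we have $\nabla\Delta f=-2\Ric(\nabla f)$. So $c=\Delta f+2f$ satisfies
$$\langle\nabla c,\nabla f\rangle=2|\nabla f|^2-2\Ric(\nabla f,\nabla f)\ge0 .$$
As $f$ is Morse--Bott, every trajectory of $\nabla f$ converges. The points flowing to a critical manifold that is not a local maximum form a submanifold of positive codimension. Thus a dense set of points $x$ flow to local maxima $y$, and for these $c(x)\le c(y)\le2f(y)\le2$.
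\end{proof}

Let $\kappa$ be the positive root of $e^{\kappa/2}=1+\kappa$. As $e^{5/4}<7/2$, we have $\kappa>5/2$. Define $\phi$ on $[0,\frac12]$ by
$$\phi(0)=0,\qquad\phi'(t)=\frac2\kappa\big(e^{\kappa(1/2-t)}-1\big),$$
and extend it to $[0,1]$ by $\phi(1-t)=\phi(t)$. Then $\phi$ is $C^2$ and positive on $(0,1)$, with $\phi''<0$ and $\phi'(0)=2$. On $[0,\frac12]$,
\begin{equation}\label{ode}
\phi'\ge0,\qquad\phi''+\kappa\phi'=-2,\qquad\phi'+\kappa\phi=2(1-t).
\end{equation}

\begin{thm}\label{grad}
We have $|\nabla f|^2\le\phi(f)$, and consequently $\diam(g)>\sqrt5$.
\end{thm}

\begin{proof}
Let $w=|\nabla f|^2$. The even multiplicities give
$$|\nabla w|^2=4|\nabla^2f(\nabla f)|^2\le2w|\nabla^2f|^2 .$$
By (\ref{boch}), wherever $w>0$,
\begin{equation}\label{logw}
\Delta\log w\ge\frac{2|\nabla^2f|^2-2w}{w}-\frac{|\nabla w|^2}{w^2}\ge-2 .
\end{equation}

On $\{f=0\}$ the Hessian is nonnegative, and its trace is at most $2$ by Lemma \ref{lap}. So its eigenvalues are at most $1$. Taylor expansion in the directions normal to $\{f=0\}$ gives $\limsup_{f\to0}w/f\le2$, that is, $\limsup_{f\to0}w/\phi(f)\le1$. By symmetry the same holds as $f\to1$.

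If the estimate fails, $w/\phi(f)$ therefore attains a maximum larger than $1$ at a point of $\{0<f<1\}$. By symmetry we may assume $f\le\frac12$ there. At that point $w>\phi$, $(\log\phi)'\ge0$ and $(\log\phi)''<0$. By (\ref{logw}), Lemma \ref{lap} and (\ref{ode}),
\begin{align*}
-2\le\Delta\log\phi(f)&=(\log\phi)'\Delta f+(\log\phi)''w\\
&<(\log\phi)'(\phi'+\kappa\phi)+(\log\phi)''\phi=\phi''+\kappa\phi'=-2,
\end{align*}
a contradiction.

It follows that a curve from $\{f=0\}$ to $\{f=1\}$ has length at least $\int_0^1\phi^{-1/2}dt$. On $[0,\frac12]$ the function $\phi(t)/t=\int_0^1\phi'(st)\,ds$ is convex, with end values $2$ and $2/\kappa<4/5$. Hence $\phi(t)\le2t(1-\frac65t)$ there, and
$$\diam(g)\ge2\int_0^{1/2}\frac{dt}{\sqrt{2t(1-6t/5)}}=\sqrt{\frac{20}3}\arcsin\sqrt{\frac35}=2.287\ldots>\sqrt5 .$$
\end{proof}

\section{A volume growth inequality}

In this section $(M,g)$ is compact of dimension $n\ge3$, with $\Ric\ge-\lambda_1$ and $\diam\le1$. Let $X$ be a nonzero Killing field with $|X|\le1$ and $X(o)=0$. Put $d\mu=dV/V(g)$, and let $B_s$ be the closed ball of radius $s$ about $o$.

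For a unit vector $\theta\in T_oM$, let $\gamma(t)=\exp_o(t\theta)$, let $\ell(\theta)\le1$ be the cut distance, and let $\mathcal A(t)$ be the volume density in polar coordinates, extended by $0$ for $t\ge\ell(\theta)$. Set
$$u(t)=|X|(\gamma(t)),\qquad\psi=u^{2/(n-2)},\qquad\Psi(t)=\int_0^t\psi .$$
Since $\nabla X(o)\ne0$, almost every $\theta$ satisfies $\nabla_\theta X\neq0$. The next lemma adapts Wylie's Laplacian comparison for weighted manifolds \cite[Theorem 3.2]{Wy}, with the length of $X$ as the weight.

\begin{lem}\label{jac}
If $\nabla_\theta X\ne0$, then $e^{-\lambda_1t^2/2}\mathcal A(t)/\Psi(t)^{n-2}$ is nonincreasing on $(0,\ell(\theta))$.
\end{lem}

\begin{proof}
Along $\gamma$, the field $X$ is a nontrivial normal Jacobi field vanishing at $0$. So on $(0,\ell(\theta))$ we have $u>0$ and $\nabla_{\gamma'}X=SX$, where $S$ is the shape operator of the distance sphere. Thus $a:=u'/u=\langle SX,X\rangle/|X|^2$. Let $H=\operatorname{tr}S=\mathcal A'/\mathcal A$. The trace of $S$ on the $(n-2)$-dimensional space orthogonal to $X$ and $\gamma'$ is $H-a$. By the Riccati equation, $Q=H-\lambda_1t$ satisfies
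$$Q'\le-|S|^2\le-\frac{(Q+\lambda_1t-a)^2}{n-2}.$$
So $\{Q>0\}$ is an initial interval. On it $(Q+\lambda_1t-a)^2\ge Q^2-2aQ$, and hence
$$\Big(\frac\psi Q\Big)'=\frac{\psi}{Q^2}\Big(\frac{2aQ}{n-2}-Q'\Big)\ge\frac\psi{n-2}.$$
Integrating from $0$ gives $Q\le(n-2)\Psi'/\Psi$. This is trivially true where $Q\le0$, and the lemma follows.
\end{proof}

\begin{thm}\label{vol}
There is $C_0=C_0(n,\lambda_1)$ such that for $0<s\le1$ and $K\ge1$,
$$\mu(B_{Ks})\le C_0K^{n-1}\int_{B_s}\big(1+K(1-|X|^2)\big)\,d\mu .$$
\end{thm}

\begin{proof}
Fix $\theta$ with $\nabla_\theta X\ne0$ and $\ell(\theta)>s$. Below, $C$ depends only on $n$ and $\lambda_1$.

Suppose $\Psi(s/2)\ge s/8$. Since $\Psi(t)\le t$, Lemma \ref{jac} gives $\mathcal A(t)\le CK^{n-2}\mathcal A(t_0)$ for $t_0\in[s/2,s]$ and $t\in[s,Ks]$. Therefore
$$\int_s^{Ks}\mathcal A\le CK^{n-1}\int_{s/2}^s\mathcal A .$$

Suppose $\Psi(s/2)<s/8$. Since $u^2\le\psi$, we get $\int_{s/4}^{s/2}(1-u^2)\ge s/8$. Bishop's comparison gives $\mathcal A(t)\le CK^{n-1}\mathcal A(t_0)$ for $t_0\in[s/4,s/2]$ and $t\in[s,Ks]$. Therefore
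$$\int_s^{Ks}\mathcal A\le CK^{n}\int_{s/4}^{s/2}(1-u^2)\mathcal A .$$
Now integrate over $\theta$ and add the volume of $B_s$.
\end{proof}

\section{Proof of Theorems \ref{kahler} and \ref{riem}}

An infinite isometry group of a compact manifold provides a nonzero Killing field. If this field has no zeros, the Euler number vanishes. By Bott \cite{Bott}, so do all Pontryagin numbers, and all Chern numbers when the field is holomorphic. On a compact K\"ahler manifold with $b_1=0$ every Killing field is Hamiltonian, and so has a zero. It thus suffices to prove the first assertion of each theorem.

\begin{proof}[Proof of Theorem \ref{kahler}]
The metric $5g$ has $\Ric\le1$ and $\diam\le\sqrt5$. By Theorem \ref{grad} it has no nonzero Killing field with a zero.
\end{proof}

For Theorem \ref{riem}, fix $\nu,q$ with $n-1<\nu<2q<2p$. Suppose that $X$ is a Killing field with $\max|X|=1$ and $X(o)=0$, and put $v=1-|X|^2$. Norms are taken with respect to $\mu$.

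\begin{lem}\label{small}
We have $\Delta v\le2\epsilon$ and $\|\Delta v\|_q\le C\epsilon^\alpha$, where $C,\alpha>0$ depend only on $n,p,q,\lambda_2$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{boch}). Since $\int\Delta v\,d\mu=0$, it gives $\|\Delta v\|_1\le4\epsilon$. A Killing field satisfies $|\nabla^2X|\le C(n)|\Rm||X|$. Integrating by parts and using $|X|\le1$,
$$\int|\nabla X|^{2p}d\mu=-\int\big\langle X,\operatorname{div}(|\nabla X|^{2p-2}\nabla X)\big\rangle d\mu\le C(n,p)\int|\nabla X|^{2p-2}|\Rm|\,d\mu .$$
By H\"older's inequality $\||\nabla X|^2\|_p\le C(n,p)\lambda_2^{1/p}$. By (\ref{boch}), $\|\Delta v\|_p$ obeys a bound of the same form. As $1<q<p$, interpolation finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riem}]
Let $\mathcal H_t(x,y)$ be the heat kernel with respect to $\mu$, and $P_t$ the heat semigroup. The estimates of Li and Yau \cite{LY}, together with volume comparison, give $C_1=C_1(n,\lambda_1)$ such that for $0<t\le1$
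\begin{equation}\label{heat}
\begin{aligned}
\mathcal H_t(x,y)\,\mu(B_{\sqrt t}(x))&\le C_1&&\text{for all }x,y,\\
\mathcal H_t(x,y)\,\mu(B_{\sqrt t}(x))&\ge C_1^{-1}&&\text{if }d(x,y)\le\sqrt t .
\end{aligned}
\end{equation}
In particular $C_1^{-1}\le\mathcal H_1\le C_1$. Choose $K\ge2$ with $C_0(1+C_1)K^{n-1}\le K^\nu$.

Let $F(t)=P_tv(o)$, so that $F(0)=1$. At a point $x_1$ where $v=0$, the bound $\Delta v\le2\epsilon$ gives $P_1v(x_1)\le2\epsilon$. As $v\geq0$, we get $F(1)\le2C_1^2\epsilon$, which is at most $1/(2K)$ for small $\epsilon$. Let $\tau\in(0,1)$ be the last time in $[0,1]$ at which $F=1/K$.

For $\sqrt\tau\le s\le1$, the lower bound in (\ref{heat}) gives
$$\int_{B_s}v\,d\mu\le C_1F(s^2)\mu(B_s)\le\frac{C_1}K\mu(B_s).$$
By Theorem \ref{vol}, $\mu(B_{Ks})\le K^\nu\mu(B_s)$ for all these $s$. Iterating until the radius reaches $1$, we obtain $\mu(B_s)\ge(s/K)^\nu$. The upper bound in (\ref{heat}) now yields
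$$\mathcal H_t(o,\cdot)\le C_1K^\nu t^{-\nu/2}\qquad(\tau\le t\le1).$$
Since $\mathcal H_t(o,\cdot)\,d\mu$ is a probability measure, for these $t$ we have
$$|F'(t)|\le\big(P_t|\Delta v|^q(o)\big)^{1/q}\le(C_1K^\nu)^{1/q}\,t^{-\nu/(2q)}\|\Delta v\|_q .$$
By Lemma \ref{small},
$$\frac1{2K}\le F(\tau)-F(1)\le C\epsilon^\alpha(C_1K^\nu)^{1/q}\int_0^1t^{-\nu/(2q)}dt .$$
The integral is finite because $\nu<2q$. This is a contradiction once $\epsilon$ is small in terms of $n,p,\lambda_1,\lambda_2$.
\end{proof}

\section{Examples: proof of Theorems \ref{kex} and \ref{rex}}

\begin{proof}[Proof of Theorem \ref{kex}]
Taking products with small, negatively curved Riemann surfaces reduces us to $n=2$. We build a ruled surface over a base of very small diameter. Its fibres are short in different places, so that a path can gain by changing fibres.

\emph{Step 1: the ansatz.} We use LeBrun's description of K\"ahler surfaces with a circle action \cite{LeB}. Let $(\Sigma,\gamma)$ be a compact oriented surface with curvature $K_\gamma$ and area form $dA$. The operators $d_\Sigma,*,\Delta$ act along $\Sigma$. Let $t\in[-1,1]$ and $\vartheta\in\R/4\pi\Z$ be cylindrical coordinates on $S^2$. Take a smooth function $U$ on $[-1,1]\times\Sigma$, and a function $\sigma$ and a $1$-form $\beta$ on $\Sigma$ with $d\beta=\sigma\,dA$. Put
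$$W=\frac2{1-t^2}+U_{tt},\qquad r=1+\sigma t-\Delta U,\qquad\eta=d\vartheta+\beta-*d_\Sigma U_t .$$
If $r,W>0$, then
$$g=r\gamma+W\,dt^2+W^{-1}\eta^2$$
is a smooth metric on $S^2\times\Sigma$ with Killing field $\partial_\vartheta$. We have $d\eta=r_t\,dA-dt\wedge*d_\Sigma W$. Hence $r\,dA+dt\wedge\eta$ is closed, and so is $dz\wedge(W\,dt+\sqrt{-1}\,\eta)$ for a local holomorphic coordinate $z$ on $\Sigma$. Thus $g$ is K\"ahler.

With $u=\log(r/W)$ and $h=(r/W)_t/r$, the Ricci form is $K_\gamma dA-\frac12d(h\eta+*d_\Sigma u)$, which equals
$$-\tfrac12h_t\,dt\wedge\eta+\big(K_\gamma-\tfrac12\Delta u-\tfrac12hr_t\big)dA-\tfrac12\big(d_\Sigma h\wedge\eta+W\,dt\wedge*d_\Sigma h\big).$$
In a unitary frame adapted to fibre and base, $\Ric$ is therefore a Hermitian matrix with
\begin{equation}\label{ric}
R_{11}=-\frac{h_t}2,\qquad R_{22}=\frac{2K_\gamma-\Delta u-hr_t}{2r},\qquad|R_{12}|=\frac{|d_\Sigma h|_\gamma}{2\sqrt{rW}} .
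\end{equation}

\emph{Step 2: the fibres.} Let $|s|\le s_*<1$ and $r_s=1+st$. Let $b\geq0$ be smooth and nonincreasing on $[0,\infty)$, with $b(0)=1$ and $b=0$ on $[1,\infty)$. For large $N$ put
$$h_s=c_s-2t-(1+c_s)\,b(N(1+t))+(1-c_s)\,b(N(1-t)),\qquad\phi_s=\frac1{r_s}\int_{-1}^tr_sh_s .$$
Here the subscript $s$ is a parameter, and $c_s=\frac{2s}3+O(1/N)$ is determined by $\phi_s(1)=0$. Then $h_s'\ge-2$ and $\phi_s'(\pm1)=h_s(\pm1)=\mp1$. As $N\to\infty$, uniformly in $(s,t)$,
$$\phi_s\to\phi_s^\infty=(1-t^2)\Big(1-\frac{s(s+t)}{3(1+st)}\Big).$$
Also $h_s\ge\frac12$ for $t\le-\frac34$ and $h_s\le-\frac12$ for $t\ge\frac34$. So $\phi_s\ge c(s_*)(1-t^2)$ with $c(s_*)>0$ for all large $N$. We may thus write $1/\phi_s=2/(1-t^2)+U_s''$, with $U_s(t)$ smooth on $[-s_*,s_*]\times[-1,1]$.

For $t=\sin2y$ and $s=-\tan y$ one finds $\phi^\infty_s(t)=(1-t^2)(1+\frac13\tan^2y)$, and
$$\int_{-\pi/4}^{\pi/4}\frac{2\,dy}{\sqrt{1+\frac13\tan^2y}}=D_0 .$$
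By dominated convergence we can fix $s_*$, a step function $s(t)$ with finitely many steps and values in $[-s_*,s_*]$, and then $N$, so that
\begin{equation}\label{len}
D':=\int_{-1}^1\phi_{s(t)}(t)^{-1/2}dt<D .
\end{equation}

\emph{Step 3: the base.} Let $G$ be large, and let $-s_*=s_1<\dots<s_G=s_*$ be equally spaced. Let $(\Sigma,\gamma_0)$ be a hyperbolic surface of genus $G$ which is a chain of one- and two-holed tori $T_1,\dots,T_G$, separated by closed geodesics of length $\delta^4$. We let $\delta\to0$ with the other Fenchel--Nielsen coordinates fixed, so that $\diam(\gamma_0)=O_G(|\log\delta|)$. The holomorphic Euler number of $S^2\times\Sigma$ is $1-G\ne0$.

By the collar lemma, the separating geodesics have disjoint collars
$$d\rho^2+\delta^8\cosh^2\!\rho\,d\tau^2,\qquad\tau\in\R/\Z,\quad|\rho|\le R,\quad\sinh R=1/\sinh(\delta^4/2).$$
Let $\chi$ be an even cutoff, equal to $1$ for $|\rho|\le R-1$ and to $0$ near $\pm R$, with uniformly bounded derivatives. Let $\zeta(\rho)$ increase from $0$ to $1$ with $\zeta'$ proportional to $\chi/\cosh\rho$. The derivatives of $\zeta$ are uniformly bounded. The function $\Delta_{\gamma_0}\zeta$ is proportional to $\chi'/\cosh\rho$, so it is $O(\delta^4)$ together with its derivatives.

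Set $(\sigma,U)=(s_j,U_{s_j})$ on $T_j$ outside the collars. On the collar between $T_j$ and $T_{j+1}$ set
$$(\sigma,U)=(1-\zeta)(s_j,U_{s_j})+\zeta\,(s_{j+1},U_{s_{j+1}}).$$
The pieces $T_j$ and $T_{G+1-j}$ have equal area and $\zeta-\frac12$ is odd. So $\sigma$ has mean zero, and $\beta$ exists. Take $\gamma=\delta^2\gamma_0$.

On $T_j$, the functions $r$ and $(1-t^2)W$ agree with $r_{s_j}$ and $(1-t^2)/\phi_{s_j}$ outside the collars. In the collars they differ from them by $O(1/G)$ in $C^2$ as functions of $(t,\rho)$, uniformly in small $\delta$. Hence they are positive, $hr_t$ is bounded, and
$$h_t\ge-2-\frac CG,\qquad|d_\Sigma h|_\gamma\le\frac C{G\delta},\qquad|\Delta u|\le\frac C{G\delta^2},\qquad K_\gamma=-\frac1{\delta^2},$$
with $C$ independent of $G$ and $\delta$. For large $G$ and small $\delta$, (\ref{ric}) gives $R_{11}\le1+C/G$, $R_{22}\le-1/(4\delta^2)$ and $|R_{12}|\le C/(G\delta)$. Therefore $\Ric\le1+C'/G$.

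\emph{Step 4: the diameter.} The piece $T_1$ contains a nonseparating simple closed geodesic of $\gamma$-length $O(\delta)$ that avoids the collars. By adding a closed form to $\beta$, make the integral of $\beta$ over it equal to $\sqrt\delta$. In a level set of $t$, a horizontal lift of this loop has length $O(\delta)$ and shifts $\vartheta$ by $\sqrt\delta$. So each level set of $t$ has diameter $O(\sqrt\delta)+O_G(\delta|\log\delta|)$.

To pass between levels, follow $\partial_t$ on each step of $s(t)$, over a point of $T_j$ outside the collars with $s_j$ nearest to $s(t)$. Between steps, change the base point within a level set. By (\ref{len}),
$$\limsup_{\delta\to0}\diam(g)\le D'+C/G .$$
Choosing $G$ large and then $\delta$ small, and rescaling, gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rex}]
It suffices to have uniformly bounded diameters, since we may rescale by a fixed factor and pass to a subsequence.

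(a) Let $Y$ be a compact $(n-1)$-manifold containing a Euclidean ball of radius $3$, and let $a>0$ be small. As in \cite{An}, we glue in a Schwarzschild metric. In $Y\times\R/\frac{4\pi a}{n-3}\Z$, replace the part over the ball by
$$E\,d\tau^2+E^{-1}dr^2+r^2g_{S^{n-2}},\qquad E=1-\chi(r)(a/r)^{n-3},\qquad a\le r\le3,$$
where $\chi$ is a cutoff equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. The metric closes up smoothly at $r=a$. The field $\partial_\tau$ generates an isometric circle action with fixed set $S^{n-2}$, so the Euler number is $1+(-1)^n$. The diameter is at most $\diam(Y)+C$.

The curvature operator of the new piece has eigenvalues $-E''/2$, $-E'/(2r)$ and $(1-E)/r^2$. Thus the piece is Ricci flat for $r\le1$, and on all of it
$$|\Ric|\le Ca^{n-3},\qquad|\Rm|\le Ca^{n-3}r^{1-n}.$$
For $p>1$ its contribution to the mean of $|\Rm|^p$ is at most
\begin{equation}\label{contr}
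\frac C{\operatorname{Vol}(Y)}\int_a^3(a^{n-3}r^{1-n})^p\,r^{n-2}dr\le\frac{C\,a^{n-1-2p}}{\operatorname{Vol}(Y)} .
\end{equation}
Take $Y$ to be a flat torus and $p=\frac{n-1}2$, and let $a\to0$.

(b) Write $n=2m+2$, and let $\eta$ be the standard connection form of the Hopf bundle $S^{n-1}\to\CP^m$. The manifold $M=\CP^{m+1}$ or $\HP^2$ is the union, along $S^{n-1}$, of a ball and a disc bundle over $\CP^m$ or $S^4$. The interiors of both pieces carry complete Ricci flat metrics, invariant under the Hopf action, of the form
\begin{equation}\label{alc}
A(r)\,dr^2+r^2h(r)+B(r)\,\eta^2 .
\end{equation}
Here $h(r)$ is a metric on $\CP^m$, and $A,B,h$ are smooth functions of $1/r$ at infinity. Their limits $A_\infty,B_\infty,h_\infty$ are positive and are the same for both pieces.

For $\CP^{m+1}$ these are the Taub--NUT and Taub--bolt metrics \cite{BB,PP},
$$\frac{dr^2}{B}+(r^2-1)g_{FS}+B\eta^2,\qquad B=\frac{2(m+1)r}{(r^2-1)^m}\int_{r_0}^r\frac{(s^2-1)^m}{s^2}ds,$$
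with $r_0=1$ and $r_0=m+1$ respectively. For $\HP^2$ they are the metrics $\mathbb A_8$ and $\mathbb B_8$ of \cite[(21) and (23)]{CGLP} with $\ell=\tilde\ell=1$.

Multiply (\ref{alc}) by $a^2$ and put $\varrho=ar$. In a local trivialization $a\eta=d\tau+a\theta$, with $\theta$ a fixed $1$-form on the base. So as $a\to0$, on $1\le\varrho\le2$ the metric converges smoothly in these local coordinates to the product of a line and the cone $A_\infty d\varrho^2+\varrho^2h_\infty$. It follows that the cone is Ricci flat and that (\ref{alc}) satisfies $|\Rm|\le Cr^{-2}$.

We now use Lohkamp's extension theorem \cite[Theorem E]{Lo}: in dimension at least $3$, if a metric with $\Ric\le0$ is given near a closed subset, there is a metric with $\Ric\le0$ on the whole manifold that agrees with it on that subset. Apply this to two copies of the cone annulus $\{1\le\varrho\le2\}$ in $S^1\times\CP^m$, with their outer boundaries facing each other. We obtain a metric $\bar g$ with $\Ric\le0$ on a compact cylinder $I\times\CP^m$ whose two ends are these annuli, the boundary being $\varrho=1$.

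Give $I\times S^{n-1}$ the metric $\bar g+a^2B_\infty\eta^2$. Attach the two rescaled Ricci flat pieces, interpolating the coefficients on $1\le\varrho\le2$ with a fixed cutoff. This gives invariant metrics on $M$ with bounded diameter and volume comparable to $a$. The two caps $\{\varrho\le1\}$ are Ricci flat. On the rest of $M$ the curvature converges uniformly to that of the product of $\bar g$ and a line. Hence $-C\le\Ric\le o(1)$. The mean of $|\Rm|^p$ is at most $C+C\int_0^1\varrho^{n-2-2p}d\varrho$, which is finite for $p<\frac{n-1}2$.

(c) By H\"older's inequality we may assume $p>1$. Let $\Sigma_k$ be a $k$-fold cyclic cover of a fixed large flat $2$-torus, totally branched at two distant points. Near each of them the metric is $d\rho^2+\rho^2d\theta^2$ with $\theta\in\R/2\pi k\Z$. Fix an odd integer $N>2p$ and a smooth convex function $f$ on $[0,1]$, with $f=\rho^N$ near $0$ and $f'=1$ near $1$. Put $f_k=\rho/k+(1-1/k)f$. Replace the disc of radius $f_k(1)\le1$ about each branch point by
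$$d\rho^2+f_k^2\,d\theta^2,\qquad0\le\rho\le1 .$$
The resulting surface is smooth and nonpositively curved. It has bounded diameter and area comparable to $k$, and its curvature $K$ satisfies
$$\int_{\Sigma_k}|K|^p\le4\pi k\int_0^1(f'')^pf^{1-p}\,d\rho\le Ck .$$
So $Y_k=\Sigma_k\times T^{n-3}$, with $T^{n-3}$ a fixed large flat torus, has $\Ric\le0$, bounded diameter and bounded mean of $|\Rm|^p$. It also contains a Euclidean ball of radius $3$. Apply the surgery of (a) to $Y_k$, with $a\to0$ and $k\ge a^{n-1-2p}$. By (\ref{contr}) the mean of $|\Rm|^p$ stays bounded, while $\Ric\le Ca^{n-3}\to0$.
\end{proof}

\end{document}
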